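\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\WAS}{\mathrm{WAS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Helices and weak asymptotic symmetry]
{Helices and Weak Asymptotic Symmetry of Embeddings in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
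We determine, in all dimensions, when weak asymptotic symmetry ($\WAS$) implies asymptotic symmetry ($\AS$) on sets of bounded turning. For a compact set $X\subset\R^n$ of bounded turning, the implication holds for all embeddings of $X$ into Euclidean spaces if and only if $X$ is uniformly wiggly. Otherwise it fails already in $\R^{n+2}$.

The proof rests on a Liouville theorem that assumes no smoothness and no relation between the dimensions. An embedding of a closed unbounded set of bounded turning that preserves the order of the distances from each point is a similarity, or else carries a helix to a helix.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^n$ have more than one point, and let $h\colon X\to\R^m$ be an embedding. Recall from \cite{TV} that $h$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if
\[
 |a-x|\le t|b-x|\quad\implies\quad |h(a)-h(x)|\le\eta(t)|h(b)-h(x)|
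 \qquad(a,b,x\in X).
\]
Brania and Yang \cite{BY} call $h$ \emph{asymptotically symmetric} ($\AS$) if, for each $t>0$ and $\varepsilon>0$, this holds with $(1+\varepsilon)t$ in place of $\eta(t)$ on all triples of sufficiently small diameter. If this is asked only for $t=1$, then $h$ is \emph{weakly asymptotically symmetric} ($\WAS$). For circle homeomorphisms, $\WAS$ is the symmetry condition of Gardiner and Sullivan \cite{GS}.

Brania and Yang showed that the two conditions agree on the circle. They asked whether the same is true for embeddings of Jordan curves in the plane, and which geometric conditions make it true. Matsuzaki and Tao \cite{MT} proved the equivalence for quasisymmetric maps between planar quasicircles one of which is asymptotically conformal, with versions for quasilines. They rescale the map and identify the limit by a theorem of McKemie and Vaaler \cite{MV} on maps $\R\to\C$. As they point out, that theorem fails in higher dimensions.

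We answer the question about geometric conditions in every dimension, for sets of bounded turning. A set has \emph{$c$-bounded turning} if any two of its points $a,b$ lie in a subcontinuum of diameter at most $c|a-b|$. Quasiarcs, quasicircles and quasispheres are examples. Following Bishop and Jones \cite{BJ}, we call $X$ \emph{uniformly wiggly} if there is $\beta>0$ such that no set $X\cap B(x,r)$, with $x\in X$ and $0<r<\diam X$, lies within distance $\beta r$ of a straight line.

\begin{theorem}\label{thm:char}
Let $X\subset\R^n$ be a compact set of bounded turning. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is uniformly wiggly.
\item For every $m$, every $\WAS$ embedding $X\to\R^m$ is $\AS$.
\item Every $\WAS$ embedding $X\to\R^{n+2}$ is $\AS$.
\end{enumerate}
\end{theorem}

Thus flatness, which is the helpful hypothesis in \cite{MT}, is the only obstruction in space. The equivalence holds in every codimension for the von Koch snowflake and for all quasispheres of dimension at least two. It fails for a straight segment.

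The reason is the following rigidity theorem. A \emph{helix} is a parametrized curve congruent to
\begin{equation}\label{eq:helix}
 s\longmapsto(\nu s,\rho_1e^{i\lambda_1s},\dots,\rho_Je^{i\lambda_Js}),\qquad \nu,\rho_j,\lambda_j>0,\quad J\ge0.
\end{equation}
Lines are the case $J=0$, and every other helix needs at least three dimensions. A \emph{screw map} is a map $\gamma_1(s)\mapsto\gamma_2(s)$, where $\gamma_1,\gamma_2$ are helices and $s$ ranges over an unbounded closed interval.

\begin{theorem}\label{thm:rigid}
Let $X\subset\R^n$ be closed, unbounded and of bounded turning. Let $h\colon X\to\R^m$ be a quasisymmetric embedding such that
\begin{equation}\label{eq:order}
 |a-x|<|b-x|\quad\implies\quad|h(a)-h(x)|\le|h(b)-h(x)|\qquad(a,b,x\in X).
\end{equation}
Then $h$ is a similarity or a screw map.
\end{theorem}

If \eqref{eq:order} holds with $\le$ on both sides, then quasisymmetry is automatic by Theorem~\ref{thm:known}(i). The map $s\mapsto(s,\frac12e^{is})$ shows that screw maps do occur. Unboundedness is needed, since a short circular arc can be straightened.

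The closest earlier results are these. McKemie and Vaaler \cite{MV} treat $X=\R$ and $m=2$. Von Neumann and Schoenberg \cite{NS} treat $X=\R$ when $|h(a)-h(b)|$ is already known to depend only on $|a-b|$. Maps that preserve the order of distances are called weakly isotonic in the theory of ordinal embedding, where rigidity is known for open sets \cite{KL,AC} and has been studied on spheres \cite{CA}. Le Donne, Rajala and Walsberg \cite{LRW} exclude snowflake transforms of the metric. In Theorem~\ref{thm:rigid} the set may be any fractal of bounded turning, and the distances are not assumed to be related by a single function.

Theorem~\ref{thm:rigid} identifies the obstruction for each individual map. Blow-ups are defined in Section~\ref{sec:was}.

\begin{theorem}\label{thm:dichotomy}
Let $X\subset\R^n$ be a closed set of bounded turning, and let $h\colon X\to\R^m$ be a $\WAS$ embedding. Then $h$ fails to be $\AS$ if and only if one of its blow-ups is a screw map that is not a similarity. In particular, $h$ is $\AS$ if $X$ is uniformly wiggly, or if $n,m\le2$.
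\end{theorem}

\begin{corollary}\label{cor:sphere}
Let $m>k\ge1$. Every $\WAS$ embedding $\mathbb S^k\to\R^m$ is $\AS$ if and only if $k\ge2$ or $m=2$.
\end{corollary}

The passage from $\WAS$ to a rigidity problem by rescaling follows \cite{MT}. For the rigidity problem we work on the graph of $h$ and translate it to infinity, until we reach a quasiline in which every pattern recurs. Seen from far away, spheres look like hyperplanes, and \eqref{eq:order} becomes a functional equation which we solve on this quasiline. Chains of equal steps carry the solution back to the original set. A transcendence theorem of Ax \cite{Ax} then shows that the set lies exactly on a helix.

Section~\ref{sec:prelim} gathers the tools and reformulates the problem. Section~\ref{sec:recurrent} treats recurrent quasilines, and Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. Section~\ref{sec:was} constructs the counterexamples and proves the remaining results.

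\section{Preliminary results}\label{sec:prelim}

An arc is a \emph{$c$-quasiarc} if each subarc has diameter at most $c$ times the distance between its endpoints. A closed subset of $\R^N$ homeomorphic to $\R$ with this property is a \emph{$c$-quasiline}. We use the following results, from \cite[Theorem~10.19]{Hei}, \cite{Tuk,Mac} and \cite{TV}, respectively.

\begin{theorem}\label{thm:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $E\subset\R^n$ be connected, and let $h\colon E\to\R^m$ be an embedding such that $|a-x|\le|b-x|$ implies $|h(a)-h(x)|\le H|h(b)-h(x)|$. Then $h$ is $\eta$-quasisymmetric, with $\eta$ depending only on $H,n,m$.
\item Any two points of a closed set $Y\subset\R^N$ of $c$-bounded turning are joined in $Y$ by a $c'$-quasiarc, where $c'=c'(c,N)$.
\item A $c$-quasiarc in $\R^N$ is an $\eta$-quasisymmetric image of an interval, with $\eta$ depending only on $c,N$.
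\end{enumerate}
\end{theorem}

Limits of closed sets are taken in the local Hausdorff sense. For oriented quasilines through $0$ we require both halves to converge. By (iii) and the Arzel\`a--Ascoli theorem, the oriented $c$-quasilines through $0$ form a compact metrizable space, and subarcs converge when their endpoints do. We write $a<b$ for the order on an oriented quasiline.

A \emph{trigonometric polynomial} is a finite sum $\sum c_je^{i\lambda_js}$ with arbitrary real frequencies. We need four classical facts.
\begin{itemize}
\item A bounded continuous function on $\R$ whose translates span a finite-dimensional space is a trigonometric polynomial (Levi-Civita).
\item If $G$ is locally bounded on $\R$ or $\mathbb Z$ and $G(s+s')-G(s)-G(s')$ is bounded, then $G(s)=\mu s+O(1)$ for some $\mu$ (Hyers).
\item A continuous unbounded curve $\gamma\colon\R\to\R^N$ for which $|\gamma(s)-\gamma(s')|$ depends only on $s-s'$ is a helix \cite{NS}.
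\item An upper semicontinuous map from a compact metric space to the nonempty compact subsets of a ball in $\R^N$ is continuous at the points of a dense $G_\delta$ set \cite{Fort}.
\end{itemize}
We also need the following case of \cite[Theorem~3]{Ax}.

\begin{theorem}[Ax]\label{thm:ax}
Let $z_1,\dots,z_k$ be holomorphic functions on a connected complex manifold that are linearly independent over $\mathbb Q$ modulo constants. Then the field $\C(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k})$ has transcendence degree at least $k+1$ over $\C$.
\end{theorem}

Let $Q(y)=\ip{Ay}{y}$ be a quadratic form on $\R^N$, with $A$ symmetric. We call $Q$ \emph{admissible} for $Y\subset\R^N$ if, for some $K_0$,
\begin{equation}\label{eq:adm}
 |Q(a-x)-Q(b-x)|\le K_0\bigl||a-x|^2-|b-x|^2\bigr|\qquad(a,b,x\in Y).
\end{equation}
In particular, $Q(a-x)=Q(b-x)$ when $a$ and $b$ are equidistant from $x$. Admissibility passes to subsets and to limits of translates of $Y$. It is unaffected by subtracting $\kappa|\cdot|^2$ from $Q$. We shall deduce Theorem~\ref{thm:rigid} from the following statement.

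\begin{theorem}\label{thm:core}
Let $Y\subset\R^N$ be closed, unbounded and of bounded turning, and let $Q$ be admissible for $Y$. Then either $Q(a-b)=\kappa|a-b|^2$ on $Y$ for some $\kappa$, or $Y$ lies on a helix $\Gamma$ for which $Q(\Gamma(s)-\Gamma(s'))$ depends only on $s-s'$.
\end{theorem}

The next lemma lets us determine $Q$ on $Y$ from a single limit of translates.

\begin{lemma}\label{lem:chain}
Let $Y,Q$ be as in Theorem~\ref{thm:core}. Let $Y_\infty=\lim(Y-y_k)$ with $y_k\in Y$, and let $Z\subset Y_\infty$ be a quasiline through $0$. If a function $\omega$ satisfies $Q(a-b)=\omega(|a-b|)$ for all $a,b\in Z$, then it does so for all $a,b\in Y$.
\end{lemma}

\begin{proof}
Fix $a,b\in Y$ and put $r=|a-b|>0$. By \eqref{eq:adm}, along a chain of points with steps of length $r$, the value of $Q$ is the same on every step. Start with the step $(a,b)$. Then follow an arc in $Y$ from $b$ to $y_k$, each time jumping to the last point of the arc at distance $r$. After finitely many jumps we are within distance $r$ of $y_k$.

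Letting $k\to\infty$, we find $p,p'\in Y_\infty$ with $|p-p'|=r$, $|p'|\le r$ and $Q(p-p')=Q(a-b)$. Since $Z$ is connected, unbounded and contains $0$, there are $z,z'\in Z$ with $|z-p'|=|z'-z|=r$. Hence $Q(a-b)=Q(z-z')=\omega(r)$.
\end{proof}

\section{Recurrent quasilines}\label{sec:recurrent}

A \emph{minimal family} is a nonempty compact set $\cH$ of oriented $c$-quasilines through $0$ that is invariant under the recenterings $Z\mapsto Z-z$, $z\in Z$, and has no proper subset with these properties. This section proves the following.

\begin{proposition}\label{prop:recurrent}
Let $\cH$ be a minimal family, and let $Q$ be admissible for its members with a common constant. Then there are $Z\in\cH$ and $\kappa\in\R$ such that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q(a-b)=\kappa|a-b|^2$ on $Z$.
\item There are a linear function $t$ with $t(Z)=\R$ and trigonometric polynomials $T,\Omega$, with $\Omega$ nonconstant, such that for $a,b\in Z$ and $\theta=t(b)-t(a)$,
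\[
 |a-b|^2=\theta^2+T(\theta),\qquad Q(a-b)=\kappa|a-b|^2+\Omega(\theta).
\]
\end{enumerate}
\end{proposition}

\subsection{Recurrence}

A subarc is called \emph{long} if its diameter is large. Let $\mathcal U\subset\cH$ be open and nonempty. Then every sufficiently long subarc of any $Z\in\cH$ contains a point $z$ with $Z-z\in\mathcal U$. Otherwise, recentering longer and longer exceptional subarcs at their middles, we would get a member none of whose recenterings lies in $\mathcal U$, contrary to minimality.

So every subarc of every member reappears, up to a translation and a small error, in all sufficiently long subarcs. In particular all members have the same linear span. Restricting $Q$, we assume that this span is $\R^N$. The members also have the same bounded linear functionals. Define the subspace $V$ by
\[
 V^\perp=\{w:\ip{w}{\cdot}\text{ is bounded on }Z\},
\]
and let $P$ be the orthogonal projection onto $V^\perp$. We have the following properties.
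\begin{enumerate}[label=(R\arabic*)]
\item There is $L_0$ such that every subarc of diameter at least $L_0$ affinely spans $\R^N$.
\item For each $M$, all sufficiently long subarcs have width at least $M$ in every direction of $V$.
\item Given a subarc $I\subset Z$ and $\varepsilon>0$, every sufficiently long subarc of $Z$ contains a subarc within Hausdorff distance $\varepsilon$ of a translate $I+p$ with $|Pp|<\varepsilon$.
\end{enumerate}
Property (R1) is immediate, and (R2) follows from compactness of the unit sphere of $V$. For (R3) it suffices to see that $P(z-y)$ is small when $y\in Z$ is fixed and $Z-z$ is close enough to $Z-y$. If $f$ is a linear functional bounded on $Z$, such closeness gives $\sup_Zf-f(z)\ge\sup_Zf-f(y)-\varepsilon$. Now apply this to both $f$ and $-f$.

\subsection{Distant triples}

Fix $Z\in\cH$. Let $M>0$, and let $a_k<b_k$ be points of $Z$ with $|b_k-a_k|\to\infty$. By (R2), choose subarcs $J_{1,k}\ni a_k$ and $J_{2,k}\ni b_k$ of bounded diameter and of width at least $2M+1$ in all directions of $V$.

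The distances from a point $x$ to the points of $J_{j,k}$ fill an interval, whose midpoint is continuous in $x$. Hence there is $x_k\in Z$ between $a_k$ and $b_k$ for which the two intervals have the same midpoint $R_k$. Choose $a_{j,k}\in J_{j,k}$ with $|a_{j,k}-x_k|=R_k$. Along a subsequence, the limits
\[
 v_j=\lim\frac{a_{j,k}-x_k}{R_k},\qquad J_j=\lim(J_{j,k}-a_{j,k}),\qquad Z_0=\lim(Z-x_k)
\]
exist. Since $PZ$ is bounded, $v_j\in V$, and therefore $\ip{v_j}{J_j}\supset[-M,M]$. The vector $e=v_2-v_1$ points in the limiting direction of $b_k-a_k$, and $1/c\le|e|\le2$.

For $y\in J_j$ and $\xi\in Z_0$, let $y_k\in J_{j,k}$ and $\xi_k\in Z$ denote any points with $y_k-a_{j,k}\to y$ and $\xi_k-x_k\to\xi$. Then
\begin{equation}\label{eq:expansion}
 |y_k-\xi_k|=R_k+\ip{v_j}{y-\xi}+o(1).
\end{equation}
The \emph{envelopes} $g^\pm(s)$ of a continuous function on $J_j$ are its maximum and minimum over $\{y\in J_j:\ip{v_j}{y}=s\}$, for $|s|<M$.

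\begin{lemma}\label{lem:envelope}
Fix $\xi\in Z_0$, and let $Q_k$ be admissible forms. Suppose that $Q_k(y_k-\xi_k)\to\phi_j(y)$ for $y\in J_j$, where $\phi_j$ is continuous with envelopes $g_j^\pm$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $g_1^\pm(s)=g_2^\pm(s+\ip e\xi)$ whenever both arguments lie in $(-M,M)$.
\item If $I\subset J_1$ is a subarc and $s\in(-M,M)$ is interior to $\ip{v_1}{I}$, then $g_1^\pm(s)\in\phi_1(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in J_j$, and let $I$ be a subarc of $J_i$ such that $\ip{v_j}{y-\xi}$ is interior to $\ip{v_i}{I-\xi}$. By \eqref{eq:expansion}, for large $k$ the subarc approximating $I$ contains a point $y_k'$ with $|y_k'-\xi_k|=|y_k-\xi_k|$. Then $Q_k(y_k'-\xi_k)=Q_k(y_k-\xi_k)$. In the limit we get $y'\in I$ with $\ip{v_i}{y'-\xi}=\ip{v_j}{y-\xi}$ and $\phi_i(y')=\phi_j(y)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:eigen}
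There is $\kappa$ such that $V\subset\ker(A-\kappa)$.
\end{lemma}

\begin{proof}
Take $M=L_0$, $a_k=0$, and any $b_k>0$ tending to infinity. Put $\kappa_k=Q(a_{j,k}-x_k)/R_k^2$, which is bounded and independent of $j$. Set
\[
 \eta_{j,k}=(A-\kappa_k)(a_{j,k}-x_k),\qquad N_k=|\eta_{1,k}|+|\eta_{2,k}|.
\]
Then $\eta_{j,k}\perp a_{j,k}-x_k$. We claim that $N_k$ is bounded.

Otherwise, along a subsequence, $N_k\to\infty$ and $\eta_{j,k}/N_k\to\eta_j\perp v_j$, with $|\eta_1|+|\eta_2|=1$. Lemma~\ref{lem:envelope} applies to $Q_k=(Q-\kappa_k|\cdot|^2)/N_k$, with $\phi_j(y)=2\ip{\eta_j}{y-\xi}$. The case $\xi=0$ shows that $2\ip{\eta_1}{\cdot}$ on $J_1$ and $2\ip{\eta_2}{\cdot}$ on $J_2$ have the same envelopes $g^\pm$. For general $\xi\in Z_0$ we obtain
\[
 g^\pm(s+\ip e\xi)-g^\pm(s)=2\ip{\eta_2-\eta_1}{\xi}.
\]
The numbers $\ip e\xi$ fill a nondegenerate interval containing $0$. So the increments of the bounded functions $g^\pm$ satisfy Cauchy's equation, and $g^\pm(s)=\lambda s+c^\pm$ with a common slope $\lambda$. Applying Lemma~\ref{lem:envelope}(b) to arbitrarily small subarcs on which $\ip{v_1}{\cdot}$ is nonconstant gives $c^+=c^-$.

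Thus $\ip{2\eta_j-\lambda v_j}{\cdot}$ is constant on a subarc of $J_j$ of diameter at least $L_0$. By (R1), $2\eta_j=\lambda v_j$. Since $\eta_j\perp v_j$, both $\eta_j$ vanish, a contradiction.

It follows that $(A-\kappa_k)b_k$ is bounded. As the sequence $b_k$ was arbitrary, the positive half of $Z$ stays within bounded distance of the union of the eigenspaces of $A$. By connectedness it stays within bounded distance of one eigenspace. By (R2), this eigenspace contains $V$.
\end{proof}

We now replace $Q$ by $Q-\kappa|\cdot|^2$. If $A=0$, we have case (i) of Proposition~\ref{prop:recurrent}. \emph{For the rest of this section we assume that $A\ne0$ and $AV=0$.} Then $Q(a-x)=Q(Pa-Px)$. Since $PZ$ is bounded, this is a $K_1$-Lipschitz function of each of $Pa$ and $Px$, for some $K_1$.

\subsection{The direction at infinity}

\begin{lemma}\label{lem:straight}
There is a unit vector $v\in V$ such that $(b-a)/|b-a|\to v$ whenever $a<b$ and $|b-a|\to\infty$.
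\end{lemma}

\begin{proof}
Let $\mathcal D\subset V$ be the set of all limit directions. For each $R$, the pairs $a<b$ that bound a subarc of diameter at least $R$ form a connected set. So $\mathcal D$ is a decreasing intersection of continua, and is connected. Suppose that it is not a point. Then it contains two nonparallel vectors $v,v'$. We call the elements of $Z-Z$ \emph{chords}.

\emph{Step 1. The quantity $\ip{v'}{p-p'}$ is unbounded over pairs of chords with $\ip v{p-p'}=0$.}
Suppose not. Since $\ip vZ$ is an unbounded interval, every real $s$ equals $\ip vp$ for some chord $p$. The function $G(s)=\ip{v'}p$ is then well defined up to a bounded error, and is locally bounded. It is additive up to a bounded error, because $s$, $s'$ and $s+s'$ are realized by the sides of a triangle in $Z$. By Hyers' theorem, $v'-\mu v\in V\cap V^\perp$ for some $\mu$, which is absurd.

\emph{Step 2. Choice of constants.}
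Since $A\neq0$ and $Z$ spans, there are $y_*,y^*\in Z$ with $\vartheta=|Q(y^*-y_*)|>0$. Put
\[
 \phi(y)=Q(y-y_*),\qquad\varepsilon_1=\frac{\vartheta}{10K_1}.
\]
By (R3), there is $L_1\ge L_0$ such that $\phi$ oscillates by at least $4\vartheta/5$ on every subarc of diameter at least $L_1$. By (R1) and compactness, there is $\delta\in(0,1)$ with the following property. For each unit vector, every such subarc contains a subarc of diameter at most $\varepsilon_1$ whose width in that direction exceeds $2\delta$. We enlarge $L_1$ slightly, so that both statements also hold for limits of subarcs.

Let $\varepsilon>0$, and call $y\in Z$ a \emph{marker} if $|Py-Py_*|<\varepsilon$. By (R3), every point of $Z$ lies within a fixed distance $L_2$ of a marker. Fix a chord $p_0$ between markers with $\ip v{p_0}>4L_2+1$. By Step 1, choose chords $p,p'$ with $\ip v{p-p'}=0$ and $\ip{v'}{p-p'}$ very negative. Move their four endpoints to markers, and form $p_0+p-p'$. This gives a sum $w$ of three chords between markers with $\ip wv>1$ and $\ip w{v'}<0$. Since $\mathcal D$ is connected, $\ip w{\hat e}=\delta/2$ for some $\hat e\in\mathcal D$.

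\emph{Step 3. A small almost period.}
Form distant triples from chords whose directions tend to $\hat e$. Then $\delta/(2c)\le\ip we\le\delta$. By (R3), the six markers used in $w$ have approximate copies near $x_k$, at a distance bounded independently of $k$ and $M$. In the limit we get points $\xi_i,\xi_i'\in Z_0$, $i=1,2,3$, which are limits of points of $Z$ whose projections lie within $2\varepsilon$ of $Py_*$, and for which
\[
 \tau=\sum_{i=1}^3\ip e{\xi_i'-\xi_i}\in\Bigl[\frac{\delta}{3c},2\delta\Bigr].
\]
Take $M$ much larger than $L_1$ and the norms of these points.

Along a subsequence, $\phi$ converges to a function on each $J_j$, with envelopes $G_j^\pm$. For each of the six centers, the function $\phi_j$ of Lemma~\ref{lem:envelope}, with $Q_k=Q$, differs from this limit by at most $2K_1\varepsilon$. Part (a) of that lemma therefore gives
\[
 |G_1^\pm(s)-G_2^\pm(s+\ip e\xi)|\le4K_1\varepsilon\qquad(\xi=\xi_i,\xi_i').
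\]
Combining these six estimates, we get
\[
 |G_1^\pm(s+\tau)-G_1^\pm(s)|\le24K_1\varepsilon\qquad(|s|\le M/2).
\]

Let $J\subset J_1$ be a subarc of diameter $L_1$ containing $0$. Let $I\subset J$ have diameter at most $\varepsilon_1$ and width greater than $2\delta$ in the direction $v_1$. By Lemma~\ref{lem:envelope}(b), on the interior of $\ip{v_1}I$ both $G_1^\pm$ lie within $K_1\varepsilon_1+4K_1\varepsilon$ of one constant. Every $s\in[-L_1,L_1]$ is moved into that interior by at most $6cL_1/\delta+1$ shifts of size $\tau$. Hence the limit of $\phi$ oscillates on $J$ by at most $\vartheta/5+K\varepsilon$, where $K$ is independent of $\varepsilon$. For small $\varepsilon$ this contradicts the choice of $L_1$.
\end{proof}

By minimality the same $v$ serves for all members of $\cH$. We call $t(y)=\ip yv$ the \emph{level} of $y$. It tends to $\pm\infty$ at the two ends of $Z$, and points at bounded level difference are at bounded distance. If $y,y'$ lie on the same side of a distant point $x$ and $|y-x|-|y'-x|$ is bounded, then $|y-y'|$ is bounded and
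\begin{equation}\label{eq:level}
 |y-x|-|y'-x|=\pm\bigl(t(y)-t(y')\bigr)+o(1)\qquad(|y-x|\to\infty),
\end{equation}
with the plus sign when $x<y$. All these statements are uniform on $\cH$.

\subsection{Dependence on the level}

\begin{lemma}\label{lem:level}
The member $Z\in\cH$ can be chosen so that $Ay$ is a uniformly continuous function of $t(y)$ on $Z$.
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of $Z$.}
For $Z'\in\cH$ and $n\in\mathbb N$, let $D_n(Z')$ be the set of $d\perp v$ with $|d|\le1$ such that $\ip d\cdot\ge-n$ on the positive half of $Z'$ and $\ip d\cdot\le n$ on the negative half. This is a compact convex set containing $0$, and it is upper semicontinuous in $Z'$. Choose $Z$ to be a point of continuity of every $D_n$. Let $S$ be the span of $\bigcup_nD_n(Z)$, which does not change when $Z$ is recentered. We claim that $S\subset V^\perp$.

Choose $n$ such that $D_n(Z)$ spans $S$, and let $d$ be interior to $D_n(Z)$ relative to $S$. If $Z-z$ is close to $Z$, then $D_n(Z-z)$ is a convex subset of $S$ close to $D_n(Z)$, and so contains $d$. Such points $z$ occur in every long subarc. Hence there is $n'$ with $\ip d{b-a}\ge-n'$ for all $a<b$.

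If $d\notin V^\perp$, then $\ip d{b-a}>n'+2$ for some $a<b$. By recurrence, every long subarc contains $a<b$ with $\ip d{b-a}>n'+1$. Then $\ip d\cdot$ grows linearly along $Z$, contrary to $d\perp v$ and Lemma~\ref{lem:straight}. So $d\in V^\perp$. These $d$ span $S$, and the claim follows.

\emph{Step 2. The map $A$ is constant on each level set $\Lambda$ of $Z$.}
Let $y^-$ and $y^+$ be the first and last points of $\Lambda$. Put $d=y^+-y^-$ and $\bar y=(y^++y^-)/2$. We claim that, as $t(x)\to\pm\infty$ in $Z$,
\begin{equation}\label{eq:sign}
 \operatorname*{osc}_{y\in\Lambda}Q(y-x)\le2K_0\max\{0,\pm\ip d{x-\bar y}\}+o(1).
\end{equation}
Consider $t(x)\to+\infty$; the other case is symmetric. Fix small subarcs $I^-$ ending at $y^-$ and $I^+$ starting at $y^+$. Their other points have strictly lower and strictly higher levels, respectively. By \eqref{eq:level}, for distant $x$, a point $y\in\Lambda$ with $|y-x|\ge|y^--x|$ is at the same distance from $x$ as some point of $I^-$. Likewise, a point with $|y-x|\le|y^+-x|$ is at the same distance as some point of $I^+$. On $I^\pm$ the function $Q(\cdot-x)$ oscillates by at most $K_1\diam I^\pm$.

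If $|y^+-x|\ge|y^--x|$, these two cases cover $\Lambda$, and $y^+$ falls under both. Otherwise, over the remaining distances, \eqref{eq:adm} bounds the oscillation by
\[
 K_0\bigl(|y^--x|^2-|y^+-x|^2\bigr)=2K_0\ip d{x-\bar y}.
\]
Since $I^\pm$ are arbitrarily small, \eqref{eq:sign} follows.

Suppose that $Ay\ne Ay'$ for some $y,y'\in\Lambda$. Then $Q(y-x)-Q(y'-x)$ is a nonconstant affine function of $Px$, so it is nonzero at some $x_*\in Z$. By \eqref{eq:sign}, there is $\varepsilon>0$ such that
\[
 \pm\ip d{x-\bar y}\ge\varepsilon
\]
whenever $\pm t(x)$ is large and $Px$ is close to $Px_*$. By (R3) such points occur in every long subarc. Hence $d/|d|\in D_n(Z)$ for some $n$, and $d\in V^\perp$ by Step 1. Letting $Px\to Px_*$ at both ends of $Z$, we get $\pm\ip d{x_*-\bar y}\ge\varepsilon$ for both signs. This is impossible.

\emph{Step 3. Uniform continuity.}
By Step 2 and compactness, $Ay$ is a continuous function of $t(y)$. Let $x$ be the first point of some level. A subarc $I$ of diameter at most $\varepsilon$ ending at $x$ covers a range of levels of length $3\delta>0$. Let $x_0\in I$ have the middle level of this range.

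Let $b,b'$ be distant points at one end of $Z$ with $|t(b)-t(b')|\le\delta$. Choose $a$ at the other end with $|a-x_0|=|b-x_0|$. By \eqref{eq:level}, there is $x'\in I$ with $|a-x'|=|b'-x'|$. Then $Q(b-x_0)=Q(a-x_0)$ and $Q(b'-x')=Q(a-x')$. Consequently
\[
 |Q(b-x)-Q(b'-x)|\le3K_1\varepsilon .
\]
So $Q(y-x)$ is a uniformly continuous function of $t(y)$. For such $x$ the values $Ax$ exhaust $AZ$. Hence $Ay$ is an affine combination of finitely many differences $Q(y-x_1)-Q(y-x_2)$ of these functions.
\end{proof}

From now on $Z$ is as in Lemma~\ref{lem:level}. An \emph{equidistant triple of radius $R$} consists of points $a<x<b$ of $Z$ with $|a-x|=|b-x|=R$.

\begin{lemma}\label{lem:drift}
Let $B$ be a symmetric operator with $BV=0$ such that $By$ is a uniformly continuous function of $t(y)$ on $Z$. Define $q$ by $q(t(a),t(b))=\ip{B(a-b)}{a-b}$. Suppose that, for equidistant triples of radius $R\to\infty$,
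\begin{equation}\label{eq:FE}
 q\bigl(t(a)+s,\,t(x)+\sigma\bigr)-q\bigl(t(x)+\sigma,\,t(b)+2\sigma-s\bigr)\to0
\end{equation}
uniformly for bounded $s,\sigma$. Then $q(s,s')$ is a trigonometric polynomial in $s'-s$.
\end{lemma}

\begin{proof}
The function $q$ is bounded and uniformly continuous. Let $x_1\to\infty$ along the positive half of $Z$ so that $Z-x_1\to Z$. Then $Px_1\to0$, as in the proof of (R3). Extend $x_0=0$ and $x_1$ to a chain $x_0<x_1<x_2<\cdots$ with equal steps, and put $t_j=t(x_j)$. For fixed $j,s,\rho$, repeated use of \eqref{eq:FE} gives
\[
 q(s,s+\rho)=q(s,t_1+s+\rho)+o(1)=q\bigl(t_j+s+j\rho,\ t_{j+1}+s+(j+1)\rho\bigr)+o(1).
\]
Apply this to $(s,\rho+\tau/j)$ and to $(s+\tau,\rho)$ in place of $(s,\rho)$. On the right side the first arguments agree, and the second arguments differ by $\tau/j$. Letting first $x_1\to\infty$ and then $j\to\infty$, we get
\[
 q(s,s+\rho)=q(s+\tau,s+\tau+\rho).
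\]
So $q$ depends only on $s'-s$. The functions $q(s,\cdot)$ lie in the finite-dimensional space spanned by $1$, the coordinates of $By$, and $\ip{By}y$. The Levi-Civita theorem completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:recurrent}}

Condition \eqref{eq:FE} holds for $B=A$. Indeed, take $a',x'\in Z$ at the levels $t(a)+s$ and $t(x)+\sigma$, and take $b'>x'$ with $|b'-x'|=|a'-x'|$. Then $t(b')=t(b)+2\sigma-s+o(1)$ by \eqref{eq:level}. Lemma~\ref{lem:drift} therefore gives
\begin{equation}\label{eq:Omega}
 Q(a-b)=\Omega\bigl(t(b)-t(a)\bigr)\qquad(a,b\in Z),
\end{equation}
where $\Omega$ is an even, nonconstant trigonometric polynomial. This identity passes to all members of $\cH$. The translates of $\Omega'$ have as limits only nonzero trigonometric polynomials. By compactness,
\begin{equation}\label{eq:good}
 \text{for each $\varepsilon>0$ there is $\delta>0$ such that $\max_I|\Omega'|\ge\delta$ on every interval $I$ of length $\varepsilon$.}
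\end{equation}
It remains to determine the Euclidean distances on $Z$.

\emph{Step 1. Centers lie at the middle level.}
For an equidistant triple of radius $R$, put $r=t(x)-t(a)$ and $\Delta=t(a)+t(b)-2t(x)$. By \eqref{eq:FE}, $\Omega(r+\rho)-\Omega(r+\Delta+\rho)\to0$ uniformly for $|\rho|\le1$ as $R\to\infty$. Fix a frequency $\lambda\ne0$ of $\Omega$. Comparing coefficients gives $e^{i\lambda\Delta}\to1$. So $\Delta=2\pi n/\lambda+o(1)$ with $n$ an integer.

By \eqref{eq:level}, for $R\ge R_0$ the integer $n$ depends only on $(x,R)$ and is locally constant. Hence it is constant on $Z\times[R_0,\infty)$. Along an infinite increasing chain with steps of a large length $R$, the level differences stay in $[R/2,R]$ and change by about $2\pi n/\lambda$ at each step. Thus $n=0$ and $\Delta\to0$. Moreover $\Omega(r)=\Omega(r+\Delta)$ exactly, and $\Omega''$ is bounded. Hence, for each $\delta>0$ and all sufficiently large $R$,
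\begin{equation}\label{eq:exact}
 |\Omega'(r)|\ge\delta\quad\implies\quad\Delta=0\ \text{ and }\ |a^\perp-x^\perp|=|b^\perp-x^\perp|,
\end{equation}
where $y^\perp=y-t(y)v$.

\emph{Step 2. We have $V=\R v$.}
For each level $s$ choose a point of $Z$ at that level, and let $w(s)$ be its component orthogonal to $v$. By \eqref{eq:good} and \eqref{eq:exact}, there is $K$ such that
\begin{equation}\label{eq:coarse}
 \bigl||w(s+r)-w(s)|-|w(s-r)-w(s)|\bigr|\le K\qquad(s,r\in\R).
\end{equation}
If $V\ne\R v$, then $w$ is unbounded. Choose $s_k,r_k$ with $|w(s_k-r_k)-w(s_k)|\to\infty$. Along a subsequence, $w(s_k-r_k)-w(s_k)$ and $w(s_k+r_k)-w(s_k)$ have limit directions $u_1,u_2\in V\cap v^\perp$. We may also assume that the following limits exist for all $s\in\frac12\mathbb Z$:
\begin{gather*}
 f_1(s)=\lim\ip{u_1}{w(s_k-r_k+s)-w(s_k-r_k)},\qquad
 f_2(s)=\lim\ip{u_2}{w(s_k+r_k+s)-w(s_k+r_k)},\\
 f_0(s)=\lim\ip{u_2-u_1}{w(s_k+s)-w(s_k)}.
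\end{gather*}
Apply \eqref{eq:coarse} to the levels $s_k-r_k+s$, $s_k+\sigma$, $s_k+r_k+2\sigma-s$, and linearize the norms. We obtain
\[
 |f_1(s)-f_2(2\sigma-s)+f_0(\sigma)|\le2K.
\]
The cases $\sigma=0$ and $s=2\sigma$ express $f_2$ and $f_0$ through $f_1$ up to bounded errors. It follows that $f_1$ is additive on $\mathbb Z$ up to a bounded error. By Lemma~\ref{lem:straight} it is sublinear, so Hyers' theorem shows that it is bounded. This contradicts (R2) for $u_1$. Hence $V=\R v$ and $y^\perp=Py$.

\emph{Step 3. The level is injective on $Z$.}
Suppose that the first and last points $y^-,y^+$ of a level $s$ are at distance $\rho>0$. A small subarc starting at $y^+$ covers a nondegenerate range of levels. By (R3) and \eqref{eq:good}, there are $\delta>0$ and points $x\in Z$ with $t(x)\to-\infty$ such that
\[
 |Px-Py^+|<\rho/3,\qquad|\Omega'(s-t(x))|\ge\delta.
\]
Then $|y^+-x|<|y^--x|$. So some $a$ with $x<a<y^-$ satisfies $|a-x|=|y^+-x|$. We have $t(a)<s$, and $t(a)\to s$ by \eqref{eq:level}. But $\Omega(t(a)-t(x))=\Omega(s-t(x))$, which contradicts the lower bound on $|\Omega'|$.

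\emph{Step 4. Conclusion.}
Step 3 uses only \eqref{eq:Omega} and $V=\R v$, so it applies to every member of $\cH$. By compactness, $Py=w(t(y))$ with $w$ bounded and uniformly continuous. Now \eqref{eq:good} and \eqref{eq:exact} show that
\[
 |w(s+r)-w(s)|-|w(s-r)-w(s)|\to0\qquad(r\to\infty),
\]
uniformly in $s$. Together with $\Delta\to0$, this is \eqref{eq:FE} for $B=P$. By Lemma~\ref{lem:drift}, $|Pa-Pb|^2=T(t(b)-t(a))$ for a trigonometric polynomial $T$. This gives case (ii). \qed

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Theorem~\ref{thm:known}(ii), $Y$ contains arbitrarily long quasiarcs with a uniform constant. Recentering them at their middles and passing to a limit gives a quasiline. By Zorn's lemma, the closure of its recenterings contains a minimal family $\cH$. Every member of $\cH$ lies in a limit of translates of $Y$, so Proposition~\ref{prop:recurrent} applies. In case (i), Lemma~\ref{lem:chain} gives the first alternative of the theorem.

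Assume case (ii), and subtract $\kappa|\cdot|^2$ from $Q$. Put $u(\theta)=\theta^2+T(\theta)$, so that $u(0)=0$. By admissibility on $Z$, $\Omega(\theta)$ is a function of $u(\theta)$. Lemma~\ref{lem:chain} therefore shows that
\begin{equation}\label{eq:transfer}
 a,b\in Y,\quad|a-b|^2=u(\theta)\quad\implies\quad Q(a-b)=\Omega(\theta).
\end{equation}
For large $\theta$ we have $u'(\theta)>0$. So for $|a-b|>R_0$ there is a real-analytic function $\theta(a,b)>0$ with $|a-b|^2=u(\theta(a,b))$.

\emph{Step 1. If $E,E'\subset Y$ are arcwise connected and $|a-b|>R_0$ on $E'\times E$, then}
\begin{equation}\label{eq:additive}
 \theta(a,b)=\tau(b)-\sigma(a)\qquad(a\in E',\ b\in E)
\end{equation}
\emph{for some continuous functions $\sigma,\tau$.}

It suffices to take $E$ to be a compact arc and to show that, for $b,b'\in E$, the difference $\theta(\cdot,b)-\theta(\cdot,b')$ is constant on $Y$ near any given $a_0\in E'$. The functions $\theta_b=\theta(\cdot,b)$, $b\in E$, extend holomorphically to a common neighborhood of $a_0$ in $\C^N$. There the equations
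\[
 Q(a-b)=\Omega(\theta_b(a))\qquad(b\in E)
\]
define an analytic set, which contains $Y$ near $a_0$ by \eqref{eq:transfer}. Let $W$ be the regular part of one of its finitely many irreducible components at $a_0$, of positive dimension.

Choose $\mu_1,\dots,\mu_d$, linearly independent over $\mathbb Q$, such that all frequencies of $T$ and $\Omega$ are integer combinations of them. Take any $b_1,\dots,b_N\in E$, and consider on $W$ the functions $z_{jk}=i\mu_k\theta_{b_j}$. The coordinates of $a$ generate a field of transcendence degree at most $N$. Since $\Omega$ is nonconstant, the equation $\Omega(\theta_{b_j})=Q(a-b_j)$ is a nontrivial algebraic relation among $e^{z_{j1}},\dots,e^{z_{jd}}$ over this field. Moreover
\[
 \theta_{b_j}^2=|a-b_j|^2-T(\theta_{b_j}),
\]
where $|\cdot|^2$ denotes the complexified quadratic form. So $\theta_{b_j}$ is algebraic over the coordinates and these exponentials. Altogether, the $Nd$ functions $z_{jk}$ and their exponentials have transcendence degree at most $N+N(d-1)=Nd$.

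By Theorem~\ref{thm:ax}, the $z_{jk}$ are dependent over $\mathbb Q$ modulo constants. Thus any $N$ of the functions $\theta_b$ are dependent, modulo constants, over the countable field $\mathbb Q(\mu_1,\dots,\mu_d)$. Hence there are only countably many $\theta_b$ on $W$ modulo constants. For $a$ in the closure of $W$, the continuous function $b\mapsto\theta_b(a)-\theta_b(a_0)$ on $E$ therefore has countable range, and is constant. This proves \eqref{eq:additive}.

\emph{Step 2. The helix.}
Take a proper ray in $Y$. The affine hulls of its tails decrease, so they are eventually equal to a fixed affine subspace $S$. Choose a compact subarc $E'$ of the ray with affine hull $S$, and a distant tail $E$. By Step 1,
\[
 |a-b|^2=u(\tau(b)-\sigma(a))\qquad(a\in E',\ b\in E).
\]
A point of $S$ is an affine function of its squared distances to a finite spanning subset of $S$. Hence $a=\Gamma(\sigma(a))$ on $E'$ and $b=\widetilde\Gamma(\tau(b))$ on $E$, for real-analytic curves $\Gamma,\widetilde\Gamma\colon\R\to S$. In particular, $\sigma$ and $\tau$ each take an interval of values. By analyticity,
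\[
 |\Gamma(s)-\widetilde\Gamma(s')|^2=u(s'-s)\qquad(s,s'\in\R).
\]
Taking $s=s'$ gives $\Gamma=\widetilde\Gamma$. So $\Gamma$ is a helix.

Now let $a\in Y$ be arbitrary. Join $a$ to $E'$ by an arc in $Y$, and apply Step 1 to this larger set and a more distant tail. We find $s\in\R$ such that $\theta(a,b)=\tau(b)-s$, and hence $|a-b|=|\Gamma(s)-b|$, for all $b$ in that tail. This condition is affine in $b$, so it holds for all $b\in S$. Taking $b=\Gamma(s)$ gives $a=\Gamma(s)$.

Thus $Y\subset\Gamma(\R)$. By \eqref{eq:transfer} and analyticity, $Q(\Gamma(s)-\Gamma(s'))=\Omega(s-s')$ for all $s,s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $Y\subset\R^n\times\R^m$ be the graph of $h$. It is closed and unbounded, and it has bounded turning because $h$ is quasisymmetric. Put $Q(y_1,y_2)=|y_1|^2-|y_2|^2$. By \eqref{eq:order}, the numbers
\[
 \Delta_1=|a-x|^2-|b-x|^2,\qquad\Delta_2=|h(a)-h(x)|^2-|h(b)-h(x)|^2
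\]
satisfy $\Delta_1\Delta_2\ge0$. So $|\Delta_1-\Delta_2|\le|\Delta_1+\Delta_2|$, which is \eqref{eq:adm} with $K_0=1$.

In the first alternative of Theorem~\ref{thm:core}, $h$ is a similarity. In the second, $Y=\Gamma(I)$ for an unbounded closed interval $I$. Write $\Gamma=(\gamma_1,\gamma_2)$. Since $|\cdot|^2$ and $Q$ on chords of $\Gamma$ depend only on the difference of the parameters, so does each $|\gamma_j(s)-\gamma_j(s')|$. Both curves are unbounded, since $X$ is unbounded and $h$ is quasisymmetric. Hence they are helices, and $h$ is a screw map.
\end{proof}

\section{Proof of the other theorems and the WAS--AS problem}\label{sec:was}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

Every small ball of $X$ lies in a small subcontinuum. By $\WAS$ and Theorem~\ref{thm:known}(i), $h$ is therefore $\eta$-quasisymmetric on all balls of $X$ of some fixed radius. Given $x_k,b_k\in X$ with $0<r_k=|b_k-x_k|\to0$, put
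\[
 X_k=\frac{X-x_k}{r_k},\qquad h_k(y)=\frac{h(x_k+r_ky)-h(x_k)}{|h(b_k)-h(x_k)|}.
\]
Along a subsequence, these maps converge to an $\eta$-quasisymmetric embedding $h_\infty\colon X_\infty\to\R^m$. We call it a \emph{blow-up} of $h$. The set $X_\infty$ is closed, unbounded and of bounded turning, and $\WAS$ gives \eqref{eq:order} for $h_\infty$. By Theorem~\ref{thm:rigid}, every blow-up is a similarity or a screw map.

If $h$ is $\AS$, then no blow-up increases a ratio $|a-x|/|b-x|$. Exchanging $a$ and $b$, we see that it preserves all such ratios, and so is a similarity. If $h$ is not $\AS$, there are $t,\varepsilon>0$ and triples of diameter tending to $0$ with
\[
 |a_k-x_k|\le t|b_k-x_k|,\qquad|h(a_k)-h(x_k)|>(1+\varepsilon)t|h(b_k)-h(x_k)|.
\]
The blow-up defined by $x_k,b_k$ is then not a similarity. This proves the first assertion.

A helix is smooth, so it cannot contain a blow-up of a uniformly wiggly set. If $n,m\le2$, both helices of a screw map are lines, and the map is a similarity. \qed

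\subsection{Proof of Theorem~\ref{thm:char}}

Theorem~\ref{thm:dichotomy} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Suppose that $X$ is not uniformly wiggly. We construct an embedding into $\R^n\times\C$ that is $\WAS$ but not $\AS$. The building block is a radial version of Nash's spiral \cite{Nash}, adjusted to be exactly conformal.

There are $x_k\in X$ and $R_k,\varepsilon_k\to0$ such that $X\cap B(x_k,2R_k)$ lies within $\varepsilon_kR_k$ of a line through $x_k$. We may assume that $x_k$ converges. Since $X$ is connected, we can pass to comparable subballs whose closed doubles avoid the limit point. After taking a subsequence, the balls $B(x_k,2R_k)$ are pairwise disjoint and none of them contains $X$.

\emph{Construction.}
Fix $k$, and normalize so that $x_k=0$ and $R_k=1$. Put $r=\varepsilon_k^{1/2}$ and $\ell=\varepsilon_k^{1/4}$. Since $\log(\ell/r)\to\infty$, there is a smooth function $\chi\colon\R\to[0,\frac12]$, even about $\frac12$ and supported in $|s-\frac12|<\ell$, such that
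\begin{equation}\label{eq:chi}
 \chi(\tfrac12)=\tfrac12,\qquad|\chi'(s)|\le\frac{\delta_k}{r+|s-\frac12|},\qquad\delta_k\to0.
\end{equation}
Put $\zeta(s)=r\chi(s)e^{is/r}$. Define $\rho$ by $\rho(s)=s$ for $s\ge\frac12+\ell$ and
\[
 \rho'^2+|\zeta'|^2=\rho^2/s^2,\qquad\rho'>0.
\]
For large $k$ this equation can be solved inward across the shell $|s-\frac12|\le\ell$, and inside the shell's inner boundary $\rho$ is linear. We discard the other $k$. Uniformly in $s$, as $k\to\infty$,
\begin{equation}\label{eq:profile}
 \rho/s=1+O(\ell),\qquad\rho'=\sqrt{1-\chi^2}+o(1),\qquad\zeta'=i\chi e^{is/r}+o(1).
\end{equation}
The map
\[
 H_k(x)=\Bigl(\rho(|x|)\frac{x}{|x|},\ \zeta(|x|)\Bigr)
\]
is a smooth embedding. It is conformal, because it stretches radial and tangential vectors by the same factor $\rho/s$. It is a similarity on each side of the shell. It equals the inclusion outside the unit ball, and differs from the inclusion by $O(\ell)$ everywhere.

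Undo the normalizations. Let $h=H_k$ on $B(x_k,R_k)$, and let $h$ be the inclusion elsewhere. The first component of $h$ is a bi-Lipschitz homeomorphism of $\R^n$, so $h$ is a bi-Lipschitz embedding.

\emph{The map $h|_X$ is $\WAS$.}
Let $p_j\in X$ and $\sigma_j\to0$. Rescale $h$ on $X\cap\overline B(p_j,\sigma_j)$ by $1/\sigma_j$. By compactness, it suffices to show that in every limit the image distance is an increasing function of the distance. We pass to subsequences freely.

If $h$ differs from the inclusion by $o(\sigma_j)$ on $\overline B(p_j,\sigma_j)$, the limit is an isometry. Otherwise this ball meets some $B(x_k,R_k)$, $k=k_j$, with $\sigma_j=O(\varepsilon_k^{1/4}R_k)$. Then it lies in $B(x_k,2R_k)$ for large $j$. If $k_j$ is constant, or if the ball misses the shell, the limit is a similarity.

Suppose then that $k_j\to\infty$ and that the ball meets the shell. We use the normalized coordinates. If $\sigma_j/r\to0$, then \eqref{eq:chi} and \eqref{eq:profile} show that the differential of $H_k$ oscillates by $o(1)$ on the ball. The limit is again a similarity.

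In the remaining case $r/\sigma_j\to\mu\in[0,\infty)$. Since $\varepsilon_k=r^2=o(\sigma_j)$, the limit set lies on a radial line. By \eqref{eq:chi} and the evenness of $\chi$, the functions $y\mapsto\chi(|p_j|+\sigma_jy)$ converge to a constant $\chi_0\le\frac12$, except possibly at one point. The convergence is locally uniform if $\mu>0$. By \eqref{eq:profile}, the limit map is congruent to
\begin{equation}\label{eq:limit}
 y\longmapsto\Bigl(\sqrt{1-\chi_0^2}\;y,\ \chi_0\mu e^{iy/\mu}\Bigr),
\end{equation}
where the second component is $0$ if $\mu=0$. The squared distance between the images of two points at distance $d$ has derivative at least $2(1-2\chi_0^2)d>0$ with respect to $d$. This proves $\WAS$.

\emph{The map $h|_X$ is not $\AS$.}
Since $X$ is connected, it contains a point at normalized distance $\frac12$ from $x_k$. Blow up at these points at the normalized scale $r$. The limit is \eqref{eq:limit} with $\mu=1$ and $\chi_0=\frac12$, on a set containing a segment. It is not a similarity. \qed

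\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Spheres have bounded turning, and $\mathbb S^k$ is uniformly wiggly for $k\ge2$. So Theorem~\ref{thm:dichotomy} covers the cases $k\ge2$ and $m=2$.

For $k=1$ and $m\ge3$, apply the construction above to $[0,1]\subset\R$, with all the balls inside $(\frac14,\frac34)$. This gives an embedding into $\R^3$ that is $\WAS$, is not $\AS$, and is the inclusion near the endpoints. Close it up to a Jordan curve by a smooth arc parametrized by arclength. Both conditions are local, and neither is affected by replacing arclength with chord length on a circle.
\end{proof}

\begin{remark}
Bounded turning supplies the quasilines of Section~\ref{sec:recurrent}, and with them the small subarcs used in Lemma~\ref{lem:straight}. We do not know whether Theorems~\ref{thm:char} and~\ref{thm:rigid} hold in all dimensions when it is replaced by connectedness.
\end{remark}

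\end{document}
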